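# Implementation in Sequential Equilibrium under Incomplete Information: A Complete Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which social choice functions can be fully implemented in sequential equilibrium by an extensive-form mechanism. With three or more agents, full-support beliefs and no complete indifference, they are exactly the incentive compatible functions that do not depend on how types are labeled. No monotonicity condition is needed, and two stages always suffice.

## 1 Introduction

What can a dynamic mechanism fully implement when agents have private information? Under complete information, the corresponding question is answered by Moore and Repullo (1988), Abreu and Sen (1990) and Vartiainen (2007). For static mechanisms under incomplete information, the key condition is Bayesian monotonicity (Jackson, 1991). For dynamic mechanisms under incomplete information there is, to our knowledge, no characterization that covers all extensive forms. The obstacle is that an unwanted equilibrium may rest on beliefs off the equilibrium path, which the designer does not control.

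Brusco (1995) gives necessary conditions, and separate sufficient conditions, for perfect Bayesian implementation. Bergin and Sen (1998) show that posterior reversal is sufficient. Baliga (1999) shows that incentive compatibility and a preference reversal condition suffice for implementation in sequential equilibrium in economic environments. Brusco (1999) shows that one round of signaling may not be enough. The closest result to ours is Brusco (2006), who characterizes perfect Bayesian implementation by extended Bayesian monotonicity, subject to two restrictions:

- the environment is economic;
- the mechanism has two stages, separated by a public signal (he notes that the technique extends to more stages).

We drop both restrictions. We allow every extensive form with countable action sets, including lotteries, chance moves and unobserved messages, and we take mixed equilibria into account. Values may be interdependent and types may be correlated. We maintain two standard assumptions: beliefs have full support, and no belief makes an agent indifferent among all outcomes.

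Theorem 1 says that, with three or more agents, a social choice function is implementable in sequential equilibrium if and only if it is incentive compatible and *invariant*. Invariance requires the function to treat redundant copies of a type alike and to respect the symmetries of the environment. It consists of finitely many equalities, and it is vacuous when distinct types rank lotteries differently. With two agents, the same characterization holds provided each agent can be punished (Theorem 2), and this proviso cannot be removed.

The theorem has two further implications. First, a two-stage mechanism whose equilibria all end in the first stage is as powerful as any extensive form. Second, exact implementation in sequential equilibrium is strictly more permissive than *virtual* Bayesian implementation (Duggan, 1997; Serrano and Vohra, 2005).

As in the classical characterizations, mechanisms may be infinite, and ours is open to the criticism in Jackson (1992). It discards an unwanted strategy profile because some agent lacks a best reply at an unreached information set, even if nobody gains by deviating on the path. Example 2 shows that finite mechanisms cannot attain the characterization.

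Section 2 sets up the model, Section 3 gives examples, and Section 4 explains the mechanism. Sections 5 and 6 state and prove the characterization. Section 7 covers two agents and social choice sets.

## 2 Model

The primitives are
$$\big\langle I=\{1,\dots,n\},\ Z,\ (T_i,p_i,u_i)_{i\in I}\big\rangle ,\qquad n\ge 2 .$$
Each $T_i$ is a finite set of types, and $T=\prod_iT_i$. Type $t_i$ holds a belief $p_i(\cdot|t_i)$ with full support on $T_{-i}$. A common prior is allowed but not required. $Z$ is a set of outcomes, and $Y$ is the set of lotteries on $Z$ with countable support. Each $u_i:Z\times T\to\mathbb R$ is bounded and is extended to $Y$ by expectation. A social choice function (SCF) is a map $f:T\to Y$.

We maintain the following assumption, taken from Bergemann and Morris (2009).

**No complete indifference (NCI).** For all $i$, $t_i$ and $q\in\Delta(T_{-i})$, the function $z\mapsto\sum_{t_{-i}}q(t_{-i})u_i(z,t)$ is not constant.

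NCI holds under private values with nonconstant utilities. It also holds if there is a private good that is always desirable, or if an arbitrarily small fine is available.

A *mechanism* is an extensive game form with perfect recall, countable action sets and finite plays. Chance moves have positive probabilities that do not depend on $t$, and each terminal node carries a lottery in $Y$. A strategy $\sigma_i$ gives each type $t_i$ a behavior strategy $\sigma_i(t_i)$. At an information set $h$ of agent $i$, a belief $\mu(\cdot|t_i,h)$ is a probability distribution over pairs $(t_{-i},x)$ with $x\in h$.

As in Kreps and Wilson (1982), $(\sigma,\mu)$ is a *sequential equilibrium* if:

1. there are completely mixed profiles $\sigma^\ell$, with Bayesian beliefs $\mu^\ell$, such that $(\sigma^\ell,\mu^\ell)\to(\sigma,\mu)$ pointwise;
2. at every $(t_i,h)$, no continuation strategy does better than $\sigma_i(t_i)$.

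The *outcome* of $\sigma$ is the SCF that it induces.

**Definition 1.** A set $F$ of SCFs is *sequentially implementable* if it is the set of sequential equilibrium outcomes of some mechanism. An SCF $f$ is sequentially implementable if $\{f\}$ is.

**Definition 2.** An SCF $f$ is *Bayesian incentive compatible* (BIC) if, for all $i,t_i,r_i$,
$$U_i(f|t_i):=\sum_{t_{-i}}p_i(t_{-i}|t_i)\,u_i(f(t),t)\ \ge\ \sum_{t_{-i}}p_i(t_{-i}|t_i)\,u_i(f(r_i,t_{-i}),t).$$

It is convenient to merge beliefs and utilities. The functions $u_i(\cdot,t)$ span a finite-dimensional space. Hence we can fix a finite $Z_0\subset Z$ such that any linear combination of them that is constant on $Z_0$ is constant on $Z$. Let $\bar y$ be the uniform lottery on $Z_0$, and let $V=\{w\in\mathbb R^{Z_0}:\sum_zw_z=0\}$. Define $v_i(t)\in V$ by
$$v_i(t)_z=p_i(t_{-i}|t_i)\,\big[u_i(z,t)-u_i(\bar y,t)\big].$$
NCI then reads
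$$\sum_{t_{-i}}q(t_{-i})\,v_i(t_i,t_{-i})\neq0\quad\text{for every nonzero }q\in\mathbb R_+^{T_{-i}}.\tag{1}$$

Write $v_i[t_i]\in V^{T_{-i}}$ for the array $(v_i(t_i,t_{-i}))_{t_{-i}}$. It represents the preference of $t_i$ over lotteries that depend on the other agents' types. Throughout, $w\propto w'$ means that $w=\lambda w'$ for some $\lambda>0$.

## 3 Motivating examples

### 3.1 Failure of Bayesian implementation

**Example 1** (adapted from Palfrey and Srivastava, 1989). There are three agents and $Z=\{a,b,c\}$. Types are independent, and each is $a$ with probability $1/4$ and $b$ with probability $3/4$. Every agent gets $1$ if the outcome is the majority type, $-1$ if it is $c$, and $0$ otherwise. Let $f$ choose the majority type.

Although $f$ is best for everybody in every state, no static mechanism implements it. Take an equilibrium with outcome $f$, and let all types play as type $b$ does. The outcome is $b$, and a deviation can only produce a lottery that is independent of the others' types. Types $a$ and $b$ value the three outcomes at $(\frac7{16},\frac9{16},-1)$ and $(\frac1{16},\frac{15}{16},-1)$. Both like $b$ best, so nobody deviates.

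The two types do, however, rank lotteries differently. By Corollary 1 below, this is enough for $f$ to be sequentially implementable.

### 3.2 A symmetric environment

**Example 2.** There are three agents with independent types, uniform on $\{-1,1\}$. Let $\theta=t_1t_2t_3$ and $Z=\{a,b,c\}$. Utilities are as follows.

| | $i=1,3$ | $i=2$ |
|---|---|---|
| $z=a$ | $1$ | $1$ |
| $z=b$ | $0$ | $0$ |
| $z=c$ | $\theta$ | $-\theta$ |

Let $f^*$ choose $a$ if $\theta=1$, and $b$ otherwise. Let $f^{**}$ choose $a$ if $t_1t_2=1$, and $b$ otherwise. Both are BIC, because every report yields $a$ with probability $1/2$.

Renaming the types of agents 1 and 3 at the same time leaves the environment unchanged, but it changes $f^{**}$. We will see that, for this reason, no mechanism implements $f^{**}$.

In contrast, $f^*$ survives every such renaming and is sequentially implementable. This is so even though all types rank lotteries alike. Appendix A.4 shows that no finite mechanism implements $f^*$, and that $f^*$ is not even virtually Bayesian implementable.

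## 4 Illustration of the canonical mechanism

### 4.1 The audit

In the first stage, each agent privately reports a type and says whether she requests an audit. Chance then draws a committee of two or three agents. Unless every member has requested an audit, $f$ is applied to the reports. A single agent therefore cannot start an audit, and BIC makes truth-telling optimal.

In an audit, each agent makes three choices.

- She reports her type again.
- She picks a plan that depends on the other agents' first reports. Her menu has a best element only if she ranks such plans exactly as the type she has just reported would under truth-telling.
- She bets that somebody else changes his report. Her menu has no best element unless this event has probability zero.

Sequential rationality at the audit thus ties the first reports to preferences, although the audit never takes place.

Small perturbations of a uniform lottery are used to elicit preferences by Abreu and Matsushima (1992). Preferences over contingent plans are elicited in Bergemann, Morris and Takahashi (2017). Menus without a best element appear in Bergemann, Morris and Tercieux (2011), and Xiong (2022) lets a challenger pick from such a menu a plan contingent on another agent's report.

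### 4.2 Beliefs at the audit

An audit is a surprise, so beliefs about the committee members are arbitrary. They may exclude some types and distort the weights of the rest. Every preference that we observe is contaminated by such a distortion.

Consistency gives one handle. When agent $k$ requests an audit, he does not know which committee will be drawn. The distortion attached to $k$ is therefore the same in every committee that contains him. We observe an agent's preference under the distortion of $i$, under that of $k$, and under both. Section 6 shows that the three observations cancel and reveal the undistorted preference.

## 5 Which deceptions can never be ruled out?

### 5.1 A summary of the characterization

**Definition 3 (clones).** Types $t_i$ and $t_i'$ are *clones* if $v_i[t_i]\propto v_i[t_i']$ and there is $\lambda>0$ such that
$$v_j(t_i,t_{-i})=\lambda\,v_j(t_i',t_{-i})\quad\text{for all }j\ne i\text{ and all }t_{-i}.$$

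Clones have the same preference, and to everybody else they differ only by a fixed weight. Being clones is an equivalence relation, and $[t_i]$ denotes the class of $t_i$. For a product of classes $C=C_1\times\dots\times C_n$, let $\bar v_j(C)=\sum_{t\in C}v_j(t)$.

**Definition 4 (symmetry).** A *symmetry* is a profile $\pi=(\pi_i)$, where $\pi_i$ permutes the clone classes of agent $i$, such that for each $j$ and $C_j$ there is $\lambda>0$ with
$$\bar v_j(C_j,C_{-j})=\lambda\,\bar v_j(\pi_jC_j,\pi_{-j}C_{-j})\quad\text{for all }C_{-j}.$$

A symmetry renames types only. Agents and outcomes stay fixed. The identity is always a symmetry.

**Definition 5 (invariance).** An SCF $f$ is *invariant* if $f(t)=f(s)$ whenever some symmetry $\pi$ has $[s_i]=\pi_i[t_i]$ for all $i$.

**Theorem 1.** *Let $n\ge3$. An SCF is sequentially implementable if and only if it is BIC and invariant. In that case a two-stage mechanism implements it.*

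In Example 2 there are no distinct clones, and the symmetries flip the types of an even number of agents. The implementable SCFs are therefore the BIC functions of $\theta$.

The environment has *type diversity* (Serrano and Vohra, 2005) if distinct types of an agent have distinct interim preferences over lotteries. An SCF $f$ is *virtually Bayesian implementable* if, for each $\delta>0$, some one-stage mechanism has an equilibrium, and all of its equilibrium outcomes are within $\delta$ of $f$ in total variation at every $t$.

**Corollary 1.** *Let $n\geq3$. Under type diversity, an SCF is sequentially implementable if and only if it is BIC.*

**Corollary 2.** *Let $n\geq3$. Every virtually Bayesian implementable SCF is sequentially implementable. The converse is false.*

The "only if" part of Theorem 1 is proved in Section 5.3. The "if" part and the corollaries are proved in Section 6.2.

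### 5.2 The key observation

Let $A=(A_k)_{k\in I}$, where $A_k$ is a nonzero, nonnegative $T_k\times T_k$ matrix. We read $A_k(t_k,s_k)$ as the weight on "agent $k$ is of type $t_k$ and acts as $s_k$." The preference of $t_j$ over plans that depend on how the others act is the array
$$\big(v_j[t_j]A_{-j}\big)(s_{-j})=\sum_{t_{-j}}v_j(t_j,t_{-j})\prod_{k\ne j}A_k(t_k,s_k).$$
This array is nonzero, as one sees by summing over $s_{-j}$ and applying (1).

A *deception* is a profile $\alpha$ of row-stochastic matrices. We write
$$(f\circ\alpha)(t)=\sum_s\prod_k\alpha_k(t_k,s_k)\,f(s).$$

**Definition 6 (neutrality).** $A$ is *neutral* if, for all $j,t_j,s_j$,
$$A_j(t_j,s_j)>0\ \Longrightarrow\ v_j[t_j]A_{-j}\propto v_j[s_j].$$

In a neutral profile, *no matrix has a zero column*. Indeed, suppose column $s_k$ of $A_k$ is zero, and take $j\neq k$ and a positive entry $A_j(t_j,s_j)$. Then $v_j(s_j,s_k,\cdot)=0$, contrary to (1).

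**Lemma 1.** *An SCF $f$ is invariant if and only if $f\circ\alpha=f$ for every neutral deception $\alpha$.*

**Lemma 2.** *If $g$ is a sequential equilibrium outcome of a mechanism and $\alpha$ is a neutral deception, then $g\circ\alpha$ is a sequential equilibrium outcome of the same mechanism.*

The proofs are in Appendices A.1 and A.2. The intuition for Lemma 2 is that, under a neutral deception, each type faces the decision problem of the type she imitates, both on and off the path.

### 5.3 The "only if" part of Theorem 1: proof

Suppose a mechanism implements $f$. A sequential equilibrium is a Bayesian equilibrium, and each type can copy the strategy of any other type. Hence $f$ is BIC. By Lemma 2, $f\circ\alpha=f$ for every neutral deception $\alpha$. By Lemma 1, $f$ is invariant. This argument also applies when $n=2$. ∎

## 6 How to deal with beliefs off the equilibrium path?

### 6.1 A cancellation lemma

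Define the family of committees by
$$\mathcal E=\begin{cases}\{E\subset I:\ |E|\in\{2,3\}\}&\text{if }n\ge3,\\ \{\{1\},\{2\},\{1,2\}\}&\text{if }n=2.\end{cases}$$

**Lemma 3.** *Let $\alpha$ be a deception and $B$ a profile of nonzero, nonnegative matrices. For $E\subset I$, let $A^E_k=B_k$ if $k\in E$, and $A^E_k=\alpha_k$ otherwise. If $A^E$ is neutral for every $E\in\mathcal E$, then $\alpha$ is neutral.*

*Proof.* Fix $j$. If $n=2$, let $i$ be the other agent, and put $\mathcal G=\{\varnothing,\{i\}\}$ and $G^*=\{i\}$. If $n\ge3$, fix distinct $i,k\ne j$, and put $\mathcal G=\{\{i\},\{k\},\{i,k\}\}$ and $G^*=\{i,k\}$.

For each $G\in\mathcal G$ we have $G\cup\{j\}\in\mathcal E$, so
$$B_j(t_j,s_j)>0\ \Longrightarrow\ v_j[t_j]A^G_{-j}\propto v_j[s_j]\quad\text{for all }G\in\mathcal G.\tag{2}$$

We first deal with the types whose row in $B_j$ is zero. Call the ray spanned by $v_j[t_j]$ the *ray of $t_j$*, and let $\mathcal R$ be the finite set of these rays. Let $\mathcal R'\subset\mathcal R$ contain the rays of the types whose row in $B_j$ is nonzero.

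By (2), when $B_j(t_j,s_j)>0$, the ray of $t_j$ determines the ray of $s_j$. This defines a map $\mathcal R'\to\mathcal R$. The map is onto because $B_j$ has no zero column, and therefore $\mathcal R'=\mathcal R$. So there is a function $s^*:T_j\to T_j$, whose image contains a type on every ray in $\mathcal R$, such that
$$v_j[t_j]A^G_{-j}\propto v_j[s^*(t_j)]\quad\text{for all }t_j\in T_j\text{ and }G\in\mathcal G.\tag{3}$$

Since $G^*\in\mathcal E$ and $j\notin G^*$, neutrality of $A^{G^*}$ and (3) give
$$\alpha_j(t_j,s_j)>0\ \Longrightarrow\ v_j[s_j]\propto v_j[s^*(t_j)].$$
It remains to prove that
$$v_j[t_j]\alpha_{-j}\propto v_j[s^*(t_j)]\quad\text{for all }t_j.\tag{4}$$
If $n=2$, this is (3) with $G=\varnothing$.

Let $n\ge3$. For $\xi\in\mathbb R^{T_i}$ and $\zeta\in\mathbb R^{T_k}$, define two arrays indexed by $(s_l)_{l\notin\{i,j,k\}}$:
$$M_{t_j}(\xi,\zeta)=\sum_{t_{-j}}v_j(t)\,\xi(t_i)\,\zeta(t_k)\prod_{l\notin\{i,j,k\}}\alpha_l(t_l,s_l),$$
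$$N_{s_j}(\xi,\zeta)=\sum_{s_i,s_k}v_j(s)\,\xi(s_i)\,\zeta(s_k).$$
Write $M=M_{t_j}$ and $N=N_{s^*(t_j)}$. By (3), there are $\lambda_1,\lambda_2,\lambda_3>0$, depending on $t_j$, such that for all $\xi,\zeta$,
$$\begin{aligned}M(B_i\xi,\alpha_k\zeta)&=\lambda_1N(\xi,\zeta),\\ M(\alpha_i\xi,B_k\zeta)&=\lambda_2N(\xi,\zeta),\\ M(B_i\xi,B_k\zeta)&=\lambda_3N(\xi,\zeta).\end{aligned}\tag{5}$$

Let
$$K=\Big\{\xi\in\mathbb R^{T_i}:\ \sum_{t_i}\xi(t_i)\,v_j(t_i,t_{-i})=0\text{ for all }t_{-i}\Big\}.$$
If $\xi\in K$, then $M_{t_j}(\xi,\cdot)=0$ for all $t_j$. Thus, if $B_i\xi\in K$, then (5) gives $N_{s^*(t_j)}(\xi,\cdot)=0$ for all $t_j$. As $s^*$ reaches every ray, this means that $\xi\in K$.

The linear map $\xi\mapsto B_i\xi+K$ from $\mathbb R^{T_i}$ to $\mathbb R^{T_i}/K$ therefore has its kernel inside $K$. By counting dimensions, it is onto.

Given $\xi$, we may now choose $\xi'$ with $\alpha_i\xi-B_i\xi'\in K$. Using (5),
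$$\begin{aligned}M(\alpha_i\xi,\alpha_k\zeta)&=M(B_i\xi',\alpha_k\zeta)=\frac{\lambda_1}{\lambda_3}M(B_i\xi',B_k\zeta)\\&=\frac{\lambda_1}{\lambda_3}M(\alpha_i\xi,B_k\zeta)=\frac{\lambda_1\lambda_2}{\lambda_3}N(\xi,\zeta).\end{aligned}$$
This holds for all $\xi$ and $\zeta$, which is (4). ∎

### 6.2 The "if" part of Theorem 1 and the corollaries

With two agents, a single agent must be able to start an audit, so we need a way to deter her.

**Definition 7.** An SCF $f$ *admits punishments* if, for each $i$, there is $y^i:T_{-i}\to Y$ such that
$$\sum_{t_{-i}}p_i(t_{-i}|t_i)\,u_i(y^i(t_{-i}),t)<U_i(f|t_i)\quad\text{for all }t_i.$$

**Proposition 1.** *Let $F$ be a finite nonempty set of BIC SCFs. Suppose that either $n\ge3$, or $n=2$ and $F$ consists of one SCF, which admits punishments. Then there is a two-stage mechanism whose set of sequential equilibrium outcomes is*
$$\{f\circ\alpha:\ f\in F,\ \alpha\text{ a neutral deception}\}.$$

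The proof is in Appendix A.3. By Lemma 2, no mechanism that has every member of $F$ as an equilibrium outcome can have a smaller set of outcomes. Taking $F=\{f\}$ and applying Lemma 1 proves the "if" part of Theorem 1.

*Proof of Corollary 1.* Let $\alpha$ be a neutral deception with $\alpha_j(t_j,s_j)>0$. Summing the neutrality condition over $s_{-j}$ gives
$$\sum_{t_{-j}}v_j(t_j,t_{-j})\propto\sum_{s_{-j}}v_j(s_j,s_{-j}).$$
Type diversity then forces $s_j=t_j$. By Lemma 1, every SCF is invariant. ∎

*Proof of Corollary 2.* Fix $\delta>0$ and an equilibrium outcome $g$ of the corresponding one-stage mechanism. In such a mechanism, Bayesian and sequential equilibria coincide. For a neutral deception $\alpha$, Lemma 2 shows that $g\circ\alpha$ is also an equilibrium outcome, so it is within $\delta$ of $f$. It is also within $\delta$ of $f\circ\alpha$. Moreover, $g$ is BIC.

Letting $\delta\to0$ shows that $f$ is BIC and that $f\circ\alpha=f$. Lemma 1 and Theorem 1 now apply. The SCF $f^*$ of Example 2 refutes the converse (Appendix A.4). ∎

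## 7 Two agents and social choice sets

**Theorem 2.** *Let $n=2$, and suppose that $f$ admits punishments. Then $f$ is sequentially implementable if and only if it is BIC and invariant.*

**Theorem 3.** *Let $n\ge3$. A finite nonempty set $F$ of SCFs is sequentially implementable if and only if every $f\in F$ is BIC and $f\circ\alpha\in F$ for every $f\in F$ and every neutral deception $\alpha$.*

In both theorems, necessity follows as in Section 5.3. Sufficiency follows from Proposition 1, together with Lemma 1 in the case of Theorem 2.

The next example shows that Theorem 2 fails without punishments. We do not characterize that remaining two-agent case.

**Example 3.** Agent 1 has two equally likely types, $L$ and $R$, and agent 2 has one type. Values are private.

| | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| agent 1, type $L$ | 2 | 2 | 1 | 0 |
| agent 1, type $R$ | 2 | 2 | 0 | 1 |
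| agent 2 | 0 | 0 | 1 | 1 |

Let $f(L)=a$ and $f(R)=b$. This SCF is BIC, and it is invariant by type diversity. Appendix A.5 shows that it is not sequentially implementable. By Theorem 1, it becomes implementable once a copy of agent 2 is added.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

By Definition 3, there are weights $\omega_k(t_k)>0$, summing to one on each clone class, such that
$$v_j(t)=\omega_k(t_k)\sum_{t_k'\in[t_k]}v_j(t'_k,t_{-k})\quad\text{for all }j\ne k.$$
There are also $\gamma_j(t_j)>0$ with $v_j[t_j]=\gamma_j(t_j)\sum_{t_j'\in[t_j]}v_j[t_j']$. Applying these identities one agent at a time gives
$$v_j(t)=\gamma_j(t_j)\prod_{k\ne j}\omega_k(t_k)\ \bar v_j([t]),\tag{6}$$
where $[t]=\prod_k[t_k]$.

**The "if" part.** For a symmetry $\pi$, define a deception by
$$\alpha^\pi_k(t_k,s_k)=\omega_k(s_k)\,\mathbf 1\{[s_k]=\pi_k[t_k]\}.$$
By (6),
$$\big(v_j[t_j]\alpha^\pi_{-j}\big)(s_{-j})=\gamma_j(t_j)\prod_{k\ne j}\omega_k(s_k)\ \bar v_j\big([t_j],\pi_{-j}^{-1}[s_{-j}]\big).$$
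By Definition 4 and (6), this array is a positive multiple of $v_j[s_j]$ whenever $[s_j]=\pi_j[t_j]$. So $\alpha^\pi$ is neutral, and $f=f\circ\alpha^\pi$.

Taking $\pi$ to be the identity shows that $f(t)$ depends only on $[t]$. A general $\pi$ then gives invariance.

**The "only if" part.** Let $\alpha$ be a neutral deception. It suffices to find a symmetry $\pi$ such that $\alpha_k(t_k,s_k)>0$ implies $[s_k]=\pi_k[t_k]$.

Neutral deceptions are closed under agent-by-agent matrix products, by applying Definition 6 twice. They are also closed under limits. Indeed, a positive entry of the limit is eventually positive along the sequence, and the limit array is nonzero by (1).

Let $\beta_k=\alpha^{\mathrm{id}}_k\alpha_k$. Then $\beta$ is neutral, clones have identical rows in $\beta_k$, and $\beta_k$ is positive wherever $\alpha_k$ is.

View each $\beta_k$ as a Markov chain, and let $P$ be a common multiple of the periods of all recurrent classes of these chains. As $\ell\to\infty$, the powers $\beta^{P\ell}$ converge to a neutral deception $Q$. Since $Q_k$ has no zero column, $\beta_k$ has no transient state.

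Thus $T_k$ is partitioned into cyclic subclasses, which we call *cells*, and $\beta_k$ moves the cells according to a permutation $\pi_k$. Moreover, $Q_k(t_k,s_k)$ equals a number $q_k(s_k)>0$ if $t_k$ and $s_k$ share a cell, and it is zero otherwise.

We claim that the cells are the clone classes. Clones have the same row in $\beta_k$ and $\pi_k$ is injective, so clones share a cell. Conversely, let $s_k$ and $s_k'$ share a cell. Both $Q_k(s_k,s_k)$ and $Q_k(s_k,s_k')$ are positive, so $v_k[s_k]\propto v_k[s_k']$. For $j\ne k$ and any $t_j$, the inequality $Q_j(t_j,t_j)>0$ gives $v_j[t_j]\propto v_j[t_j]Q_{-j}$. The form of $Q_k$ then yields
$$v_j(s_k,\cdot)=\frac{q_k(s_k)}{q_k(s_k')}\,v_j(s_k',\cdot).$$
So $s_k$ and $s_k'$ are clones, which proves the claim.

Finally, take any $t_j$ and an $s_j$ with $\beta_j(t_j,s_j)>0$. Sum the identity $v_j[t_j]\beta_{-j}=\lambda v_j[s_j]$ over $s_{-j}\in\pi_{-j}C_{-j}$. By (6),
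$$\gamma_j(t_j)\,\bar v_j([t_j],C_{-j})=\lambda\,\gamma_j(s_j)\,\bar v_j(\pi_j[t_j],\pi_{-j}C_{-j})\quad\text{for all }C_{-j}.$$
Hence $\pi$ is the required symmetry. ∎

### A.2 Proof of Lemma 2

Let $(\sigma,\mu)$ be a sequential equilibrium with outcome $g$, supported by $(\sigma^\ell,\mu^\ell)$. We let type $t_i$ secretly draw $s_i$ from $\alpha_i(t_i,\cdot)$ and then follow $\sigma_i(s_i)$.

**Strategies.** Let $\rho_i^\ell(x|s_i)$ be the product of the probabilities, under $\sigma_i^\ell(s_i)$, of agent $i$'s moves on the path to node $x$. Let $\rho_0(x)$ be the corresponding product for chance. Define
$$\kappa_i^\ell(s_i|t_i,x)=\frac{\alpha_i(t_i,s_i)\,\rho_i^\ell(x|s_i)}{\sum_{s_i'}\alpha_i(t_i,s_i')\,\rho_i^\ell(x|s_i')}.$$
By perfect recall, $\kappa_i^\ell$ is constant on each information set $h$ of agent $i$. Define the completely mixed strategy
$$\tau_i^\ell(\cdot|t_i,h)=\sum_{s_i}\kappa_i^\ell(s_i|t_i,h)\,\sigma_i^\ell(\cdot|s_i,h).$$

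The probability of a move of $i$ under $\tau_i^\ell$ is the ratio of the denominators of $\kappa_i^\ell$ after and before that move. These ratios telescope. Therefore, from any node $x$ onward, $\tau_i^\ell(t_i)$ acts as the mixture of the strategies $\sigma_i^\ell(s_i)$ with weights $\kappa_i^\ell(s_i|t_i,x)$.

There are countably many nodes, so along a subsequence $\kappa^\ell\to\kappa$ and $\tau^\ell\to\tau$ pointwise. The mixture property involves only finite sums and products, so it also holds for $(\tau,\sigma,\kappa)$. At the root $\kappa=\alpha$, so the outcome of $\tau$ is $g\circ\alpha$.

**Beliefs.** Fix $(t_i,h)$, and write $\alpha_{-i}(t_{-i},s_{-i})=\prod_{k\neq i}\alpha_k(t_k,s_k)$. Let $\nu^\ell$ be the distribution over triples $(t_{-i},s_{-i},x)$, with $x\in h$, that is proportional to
$$p_i(t_{-i}|t_i)\,\alpha_{-i}(t_{-i},s_{-i})\,\rho_0(x)\prod_{k\ne i}\rho_k^\ell(x|s_k).$$
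Its marginal on $(t_{-i},x)$ is the Bayesian belief under $\tau^\ell$. Given $(t_{-i},x)$, the $s_k$ are independent, with laws $\kappa^\ell_k(\cdot|t_k,x)$.

For any $s_i$, the distribution $\nu^\ell$ is also proportional to
$$\frac{p_i(t_{-i}|t_i)\,\alpha_{-i}(t_{-i},s_{-i})}{p_i(s_{-i}|s_i)}\ \mu^\ell(s_{-i},x|s_i,h).\tag{7}$$
By Scheffé's lemma, $\mu^\ell(\cdot|s_i,h)$ converges in total variation. The first factor in (7), summed over $t_{-i}$, is positive for each $s_{-i}$, because no $\alpha_k$ has a zero column.

Hence $\nu^\ell$ converges in total variation to a distribution $\nu$, proportional to (7) with $\mu$ in place of $\mu^\ell$. The marginal of $\nu$ on $(t_{-i},x)$ is a belief consistent with $\tau$. Under $\nu$, the conditional laws of the $s_k$ are $\kappa_k(\cdot|t_k,x)$.

**Sequential rationality.** Fix a continuation strategy of $i$ at $h$. Let $y(x,s_{-i})$ be the lottery that it yields from $x$ against $\sigma_{-i}(s_{-i})$. By the mixture property, its payoff to $t_i$ against $\tau_{-i}$ is
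$$\sum_{t_{-i},s_{-i},x}\nu(t_{-i},s_{-i},x)\,u_i(y(x,s_{-i}),t).\tag{8}$$

Let $\alpha_i(t_i,s_i)>0$. By neutrality and the choice of $Z_0$, there are $\lambda>0$ and constants $c(s_{-i})$ such that, for all $y\in Y$,
$$\sum_{t_{-i}}p_i(t_{-i}|t_i)\,\alpha_{-i}(t_{-i},s_{-i})\,u_i(y,t)=\lambda\,p_i(s_{-i}|s_i)\,u_i(y,s)+c(s_{-i}).$$
With (7), this shows that (8) is an increasing affine transformation of
$$\sum_{s_{-i},x}\mu(s_{-i},x|s_i,h)\,u_i(y(x,s_{-i}),s),$$
which is the payoff of $s_i$ at $h$ in the original equilibrium. Thus $\sigma_i(s_i)$ maximizes (8). From $h$ onward, $\tau_i(t_i)$ is a mixture of such maximizers, so it is optimal. ∎

### A.3 Proof of Proposition 1

**Menus.** Use the Euclidean norms on $V$ and $V^{T_{-j}}$. Let $D_0$ be a countable dense subset of the open unit ball of $V$, with $0\in D_0$. Let $D_j$ be a countable dense subset of the open unit ball of $V^{T_{-j}}$. Put
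$$e_j(s_j)=\frac{v_j[s_j]}{\|v_j[s_j]\|},\qquad \Psi_j(s_j)=D_j\cup\{e_j(s_j)\}.$$
On each of these menus, the supremum of the inner product with a vector $w$ is $\|w\|$. The Cauchy–Schwarz inequality gives two facts.

- **(M1)** If $0\ne w\in V$, then $b\mapsto w\cdot b$ has no maximizer in $D_0$.
- **(M2)** If $0\ne w\in V^{T_{-j}}$, then $\psi\mapsto w\cdot\psi$ has a maximizer in $\Psi_j(s_j)$ if and only if $w\propto v_j[s_j]$. The maximizer is then $e_j(s_j)$.

If $n=2$ and $E=\{i\}$, let $y^E(r)=y^i(r_{-i})$, with $y^i$ from Definition 7. In all other cases let $y^E(r)=\bar y$. Put $\varepsilon=1/(2n|Z_0|)$ and fix $\eta\in(0,1)$. If $n=2$, take $\eta$ so small that, for all $i$ and $t_i$,
$$(1-\eta)\sum_{t_{-i}}p_i(t_{-i}|t_i)\,u_i(y^i(t_{-i}),t)+\eta\sup u_i<U_i(f|t_i).\tag{9}$$

**The mechanism.** In the first stage, each agent $i$ privately sends
$$m_i=(r_i,\varphi_i,d_i)\in T_i\times F\times\{0,1\},$$
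where $d_i=1$ requests an audit. Chance then draws $E$ uniformly from $\mathcal E$.

> **Rule 1 (no audit).** If $d_k=0$ for some $k\in E$, the game ends with $\varphi(r)$. Here $\varphi$ is the SCF named by at least $n-1$ agents, or a fixed member of $F$ if there is no such SCF.
>
> **Rule 2 (audit).** If $d_k=1$ for all $k\in E$, then $E$ is announced, and nothing else is. Every agent $j\in I$ simultaneously chooses a second report $r_j'\in T_j$, a plan $\psi_j\in\Psi_j(r_j')$ and a bet $b_j\in D_0$. The game ends with
> $$(1-\eta)\,y^E(r)+\eta\Big[\bar y+\varepsilon\sum_{j\in I}\big(\psi_j(r_{-j})+\mathbf 1_{W_j}\,b_j\big)\Big].\tag{10}$$
> Here $W_j$ is the event that at least one of the following holds:
>
> (a) $r_k'\ne r_k$ for some $k\ne j$;
>
> (b) $d_k=1$ for some $k\notin E\cup\{j\}$;
>
> (c) two agents other than $j$ named different SCFs.

By the choice of $\varepsilon$, the bracket in (10) is a lottery. The event $W_j$ does not depend on the actions of $j$. Also, $\psi_j$ and $b_j$ affect (10) only through their own terms.

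**Step 1: every $f\in F$ is a sequential equilibrium outcome.**

Let type $t_j$ send $(t_j,f,0)$. In every audit, whatever her first message was, let her choose $(t_j,e_j(t_j),0)$.

For the trembles, let $t_j$ send $(t_j,f,1)$ with probability $1/\ell$, and each other non-equilibrium message with probability $1/\ell^2$. Use any vanishing full-support trembles in the audit. In the limit, at an audit with committee $E$, type $t_j$ keeps the belief $p_j(\cdot|t_j)$. She is also sure that each $k\ne j$ sent $(t_k,f,\mathbf 1\{k\in E\})$.

Thus $W_j$ has probability zero, and the other agents' bets are zero. Her payoff is a constant plus $\eta\varepsilon\,v_j[t_j]\cdot\psi_j$. The plan $e_j(t_j)$ maximizes this over all unit-ball plans, so her choice is optimal.

Consider the first stage. If $n\ge3$, a single agent can neither trigger Rule 2 nor change $\varphi$, so by BIC no deviation pays. If $n=2$, agent $i$ can trigger Rule 2 only when $E=\{i\}$, and by (9) she then gets less than $U_i(f|t_i)$. For the other draws of $E$, BIC bounds her payoff by $U_i(f|t_i)$.

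For the remaining steps, fix an arbitrary sequential equilibrium $(\sigma,\mu)$, supported by $\sigma^\ell$.

**Step 2: beliefs at an audit have a product form.**

Let $P_k(t_k,m_k)=\sigma_k(m_k|t_k)$. Let $\hat P_k^\ell$ be the probability distribution on pairs $(t_k,m_k)$ that is proportional to $\mathbf 1\{d_k=1\}\,\sigma_k^\ell(m_k|t_k)$. There are finitely many such pairs, so along a subsequence $\hat P_k^\ell\to\hat P_k$ for all $k$. Put $P_k^E=\hat P_k$ if $k\in E$, and $P_k^E=P_k$ otherwise.

Apply Bayes' rule to $\sigma^\ell$ and take the limit. At any audit with committee $E$, whatever her own first message, type $t_j$ assigns to $(t_{-j},m_{-j})$ a probability proportional to
$$p_j(t_{-j}|t_j)\prod_{k\ne j}P_k^E(t_k,m_k).\tag{11}$$
The limit is legitimate because full support makes the total mass of (11) positive. She expects the others to follow $\sigma$ in the audit.

**Step 3: at every audit, every type of agent $j$ assigns probability zero to $W_j$.**

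The bet $b_j$ contributes to her payoff the amount
$$\eta\varepsilon\ b_j\cdot\sum_{t_{-j}}\frac{\Pr(t_{-j},W_j)}{p_j(t_{-j}|t_j)}\,v_j(t).$$
If $W_j$ had positive probability, the sum would be nonzero by (1). By (M1), every action could then be improved by changing the bet alone. This contradicts sequential rationality, under which every action played with positive probability is optimal.

**Step 4: nobody requests an audit, and all types of all agents name the same $f\in F$.**

For any $k$, there are $E\in\mathcal E$ and $j\in E$ with $k\notin E$. Step 3, part (b) of $W_j$, and (11) show that no type of $k$ requests an audit.

If $n=2$, then $F$ is a singleton and we are done. Let $n\ge3$, take $k\ne l$, and choose $i\notin\{k,l\}$. Apply Step 3 to agent $l$ and $E=\{i,l\}$. By (c) and the product form (11), every SCF named with positive weight under $P_k$ equals every SCF so named under $\hat P_i$. The same holds with $k$ and $l$ interchanged. So $k$ and $l$ always name one and the same SCF.

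Define $\alpha_k(t_k,s_k)$ by summing $P_k(t_k,m_k)$ over the messages with $r_k=s_k$. Define $B_k$ from $\hat P_k$ in the same way. Then $\alpha$ is a deception, each $B_k$ is nonzero, and the outcome of $\sigma$ is $f\circ\alpha$. Define $A^E$ as in Lemma 3.

**Step 5: $A^E$ is neutral for every $E\in\mathcal E$.**

Let $A^E_j(t_j,s_j)>0$, and choose $m_j$ with $r_j=s_j$ and $P_j^E(t_j,m_j)>0$. By (11), any other agent assigns positive probability to $(t_j,m_j)$ at an audit with committee $E$. By Step 3 for that agent and part (a), type $t_j$ chooses $r_j'=s_j$ at this audit after sending $m_j$.

So some action $(s_j,\psi_j,b_j)$ is optimal for her. Hold $s_j$ and $b_j$ fixed. By (10) and (11), her payoff is then an increasing affine function of
$$\big(v_j[t_j]A^E_{-j}\big)\cdot\psi_j .$$
The array $v_j[t_j]A^E_{-j}$ is nonzero, and $\psi_j$ is a maximizer in $\Psi_j(s_j)$. By (M2), $v_j[t_j]A^E_{-j}\propto v_j[s_j]$.

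By Step 5 and Lemma 3, $\alpha$ is neutral. Every equilibrium outcome therefore has the stated form. Conversely, by Step 1 and Lemma 2, every SCF of that form is an equilibrium outcome. ∎

### A.4 Details of Example 2

**No finite mechanism implements $f^*$.** Take a finite mechanism, and consider the game without types in which everybody values $(a,b,c)$ at $(1,0,0)$. This game has a sequential equilibrium (Kreps and Wilson, 1982).

Let all types follow that equilibrium, with the same trembles. At every information set, an agent then regards $\theta$ as uniform and independent of play. So we have a sequential equilibrium of the game with types, and its outcome is constant.

**$f^*$ is not virtually Bayesian implementable.** Let $\sigma$ be an equilibrium of a one-stage mechanism, with outcome $g$. Let $\chi=\mathbb E[\theta\,g(t)_c]$, where $g(t)_c$ is the probability of $c$.

Average the two incentive constraints of each agent. The average slack is $2\chi$ for agents 1 and 3, and $-2\chi$ for agent 2. Hence $\chi=0$ and all constraints bind. Both $\sigma_i(1)$ and $\sigma_i(-1)$ are thus best replies for both types of every agent $i$.

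Now let agent 3 swap the strategies of her two types. She still plays a best reply. For $i\ne3$, type $t_i$ now faces the problem that type $-t_i$ faced before, so $\sigma_i(t_i)$ is still a best reply.

Therefore $t\mapsto g(t_1,t_2,-t_3)$ is also an equilibrium outcome. The lotteries $f^*(t)$ and $f^*(t_1,t_2,-t_3)$ are at distance one. So the two equilibrium outcomes cannot both be within $\delta<1/2$ of $f^*$. ∎

### A.5 Details of Example 3

Let $(\sigma,\mu)$ be a sequential equilibrium with outcome $f$, supported by $\sigma^\ell$. Call a node *regular* if all moves of agent 1 on the path to it have positive probability under $\sigma_1(L)$.

Agent 2 receives her lowest utility and cannot gain by switching to a completely mixed strategy. Hence every regular terminal node carries a lottery on $\{a,b\}$.

Keep $\sigma_2^\ell$. Let each type $t_1$ use the behavior strategy equivalent to playing $\sigma_1(L)$ with probability $1-1/\ell$ and $\sigma_1^\ell(t_1)$ with probability $1/\ell$. This strategy is completely mixed. In the limit, $t_1$ follows $\sigma_1(L)$ at regular nodes and $\sigma_1(t_1)$ elsewhere. There are four kinds of information sets.

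- At a regular information set of agent 1, she obtains her highest utility.
- At any other information set of agent 1, beliefs and continuation play are as in $(\sigma,\mu)$.
- At an information set of agent 2 that contains a regular node, the limit belief is concentrated on regular nodes. Every continuation gives her zero.
- At any other information set of agent 2, beliefs and continuation play are as in $(\sigma,\mu)$.

In each case play is sequentially rational. We obtain a sequential equilibrium whose outcome is $a$ for both types, so the mechanism does not implement $f$. ∎
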